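\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\rN}{\mathrm N}\newcommand{\rL}{\mathrm L}
\newcommand{\el}{\mathrm{el}}\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\moins}{\smallsetminus}
\DeclareMathOperator{\reel}{Re}\DeclareMathOperator{\tr}{tr}

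\begin{document}
\title[Holonomic distributions of several complex variables]
{Asymptotic expansion of holonomic distributions of several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holonomic distribution, asymptotic expansion, Stokes phenomenon, Gevrey class}

\begin{abstract}
We expand a moderate holonomic distribution of any number of complex variables, after blowing up and ramification. We determine the exponents which occur and the optimal Gevrey class of the coefficients.
\end{abstract}
\maketitle

\section*{Introduction}
The purpose of this article is to describe the singularities of a distribution of $n$ complex variables which solves a holonomic system of holomorphic differential equations. For $n=1$, C.~Sabbah \cite{Sab06} (see also \cite[Chap.~6]{Sab13}) showed that such a distribution is, after ramification, a combination with $C^\infty$ coefficients of functions $e^{\varphi-\ov\varphi}|y|^{2\beta}\bigl|\log|y|^2\bigr|^\ell$. We prove that this holds for every $n$ after blowing up. We also find the best possible regularity of the coefficients, which seems to be new even for $n=1$. Their optimal Gevrey order in each variable is $1+1/\kappa$, where $\kappa$ is the lowest level at which a Stokes phenomenon occurs in that variable. Finally, we identify the exponents which must appear, and the sums of this form which are holonomic.

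The case of regular singularities is classical (see \cite{Kas87,BM87,Bjo93}). The proof in \cite{Sab06} rests on the one-dimensional case \cite{Sab00} of Kashiwara's conjecture on the Hermitian dual. This conjecture is now known in all dimensions, by T.~Mochizuki \cite{Moc11b} and Sabbah \cite[Chap.~12]{Sab13}. Their method describes the distribution on small multisectors, with coefficients which are smooth in polar coordinates. We know of no earlier expansion with coefficients smooth across the divisor for general irregular systems in dimension $n\geq2$. In \cite{Sab06} such coefficients are obtained by a Mellin transformation, which ignores flat terms. These terms matter here: they decide the Gevrey order, and for $n\geq2$ they may be flat along only some components of the divisor. We therefore choose the sectorial frames in a compatible way and glue them. We borrow from \cite{Sab00} the transfer of the Stokes cocycle to the anti-holomorphic side. The grading along each component, and the gluing of sectorial splittings by a partition of unity, go back to \cite{Moc11a}. The link between exponential decay and Gevrey estimates is due to Ramis and Sibuya \cite{RS89}.

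As in \cite{Sab06}, our statements concern moderate distributions. They say nothing about the part of a distribution which is supported on the singular hypersurface.

\section{Asymptotic expansion in several variables}\label{sec:exp}
Let $X$ be a polydisc centred at $0$ in $\CC^n$ and let $Z=\{h=0\}$ be a hypersurface. A distribution $u$ on $X\moins Z$ is \emph{moderate and holonomic} if
\begin{enumerate}
\item it is the restriction of a distribution on $X$,
\item it is annihilated by a coherent left ideal $\cI\subset\cD_X$ such that $\cD_X/\cI$ is holonomic.
\end{enumerate}
We shrink $X$ and enlarge $Z$ whenever necessary, and we leave aside the case $u=0$. The letters $C,c$ denote positive constants which may change from line to line.

Let $e:X'\to X$ be a proper modification which is an isomorphism over $X\moins Z$, such that $X'$ is smooth and $e^{-1}(Z)$ has normal crossings. A \emph{ramified chart} at a point of $X'$ is a map $\pi:Y\to X$, where $Y$ is a small polydisc, composed of a ramification $y\mapsto(y_1^q,\dots,y_k^q,y_{k+1},\dots,y_n)$, of a coordinate chart centred at this point, and of $e$. We require that $D:=\pi^{-1}(Z)=\{y_1\cdots y_k=0\}$. For $\sigma=(\varphi,\beta,\ell)\in\cO_Y(*D)\times\CC^k\times\NN^k$ we set
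\[
E_\sigma=e^{\varphi-\ov\varphi}\prod_{j=1}^k|y_j|^{2\beta_j}\rL(y_j)^{\ell_j},\qquad \rL(y_j)=-\log|y_j|^2 .
\]
For $s\in[1,\infty)^k$, completed by $s_j=1$ for $j>k$, the Gevrey class $G^s$ consists of the $C^\infty$ functions $f$ which satisfy, near $0\in Y$,
\[
|\partial^p\ov\partial{}^qf|\leq C^{1+|p|+|q|}\prod_j(p_j+q_j)!^{s_j}\qquad(p,q\in\NN^n).
\]

\begin{theorem}\label{th:main}
Let $u$ be a germ of moderate holonomic distribution. There exist
\begin{itemize}
\item a modification $e:X'\to X$ as above,
\item at each point of $e^{-1}(0)$, a ramified chart $\pi:Y\to X$, a finite set $\Sigma$ of triples $\sigma$, and functions $f_\sigma\in C^\infty(Y)$,
\end{itemize}
such that, on $Y\moins D$,
\[\tag{$*$}
\pi^*u=\sum_{\sigma\in\Sigma}f_\sigma E_\sigma .
\]
Moreover, let $\kappa_1,\dots,\kappa_k\in\NN^*\cup\{\infty\}$ be the Stokes levels of $u$ in this chart (Definition~\ref{def:level}). Then $\pi^*u$ has an expansion $(*)$ near $0$ with coefficients in $G^s$ if and only if
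\[
s_j\geq1+1/\kappa_j\qquad\text{for }j=1,\dots,k .
\]
\end{theorem}

In particular, the Gevrey order $2$ is always possible. The ``only if'' part is proved in \S\ref{sec:stokes}. We first attach a connection to $u$ and recall its structure, in order to define the $\kappa_j$ and to specify $\Sigma$.

\begin{proposition}\label{prop:rank}
Up to shrinking $X$ and enlarging $Z$, the following are equivalent:
\begin{enumerate}
\item $u$ is moderate and holonomic;
\item $u$ is a real analytic function on $X\moins Z$, all its derivatives have moderate growth along $Z$, and the matrix $(\partial^p\ov\partial{}^qu)_{p,q\in\NN^n}$ has finite rank at each point.
\end{enumerate}
In this case the rank is a constant $r$, and there is an $r\times r$ submatrix $H$, invertible on $X\moins Z$, such that $H_{11}=u$ and $\partial H=\Omega H$. Here $\Omega$ is an integrable matrix of meromorphic $1$-forms with poles on $Z$. In any ramified chart, $H$ and $H^{-1}$ have moderate growth.
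\end{proposition}

Thus, among the real analytic functions on $X\moins Z$ with expansions $(*)$ in such charts, the holonomic ones are exactly those of finite rank.

\begin{proof}
Assume (1). We may suppose that $(\cD_X/\cI)(*Z)$ is free of finite rank over $\cO_X(*Z)$. A basis, applied to $u$, gives a column $F$ of moderate distributions which satisfies an integrable meromorphic system $\partial F=\Omega_0F$. Each $\partial^pu$ is a meromorphic combination of the entries of $F$. If $\Psi$ is a local holomorphic fundamental matrix, then $\Psi^{-1}F$ is anti-holomorphic. So $u$ is real analytic and of finite rank.

Normalize $\Psi$ by $\Psi(x)=1$. For $N$ large, $\Psi^{\pm1}$ is bounded, uniformly in $x$, on the ball of centre $x$ and radius $\delta=c|h(x)|^N$. The mean value property of $\Psi^{-1}F$ expresses $F(x)$ as the value of the distribution $F$ on a test function whose derivatives of order $i$ are $O(\delta^{-2n-i})$. Hence $F$ has moderate growth. The same argument applies to each $\ov\partial{}^qF$, and (2) follows.

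Assume (2). Near a point where the rank is $r$, the Taylor expansion gives $u=\sum_{i=1}^rf_i\ov g_i$, where the holomorphic functions $f_i$ are linearly independent, and so are the $g_i$. The rank is thus locally constant, hence constant. For $r$-tuples $P,Q$ of multi-indices, the corresponding minor is $\Delta_{P,Q}=w_P(f)\ov{w_Q(g)}$, where $w_P(f)=\det(\partial^pf_i)_{p\in P,\,i\leq r}$.

A change of the basis $(f_i)$ multiplies all the holomorphic functions $w_P(f)w_Q(g)$ by the same constant of modulus one. These functions have moderate growth, since their modulus is $|\Delta_{P,Q}|$. Near a smooth point of $Z$, where $Z=\{x_1=0\}$, they are therefore products of meromorphic functions by one and the same power $x_1^\alpha$, $\alpha\in\RR$. Their ratios are then meromorphic at the smooth points of $Z$, hence on $X$ by Levi's extension theorem.

Choose $P,Q$, both beginning with $0$, such that $\Delta_{P,Q}\not\equiv0$, and let $H$ be the corresponding submatrix. By Cramer's rule, $\partial H=\Omega H$ and $\ov\partial H=H\ov{\Omega'}$ with $\Omega,\Omega'$ meromorphic. We add their poles to $Z$. Since $d\det H=(\tr\Omega+\tr\ov{\Omega'})\det H$, the matrix $H$ is invertible on $X\moins Z$, and $\Omega$ is integrable. The meromorphic connection defined by $\Omega$ is holonomic \cite{Kas78}, and $u$ is the image of one of its sections. This gives (1).

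Lastly, in a chart, $w_P(f)w_Q(g)$ has no zero off $D$ and has single-valued modulus of moderate growth. So it is the product of a unit by $y^\alpha$, $\alpha\in\RR^k$, and $1/\det H$ has moderate growth.
\end{proof}

Given a chart, let $T=(\RR/2\pi\ZZ)^k$ be the fibre over $0$ of the real blow-up $\wt Y$ of the components of $D$. Let $\cA$ be the sheaf on $T$ of germs of $C^\infty$ functions on $\wt Y$ which are holomorphic off the boundary. A section of $\cA(*D)$ has moderate growth and, when the other variables are fixed, an asymptotic expansion in $\CC(\!(y_j)\!)$.

The next statement combines two known theorems. The first is the existence of good formal structures, due to Kedlaya \cite{Ked11} and, in the algebraic case, to Mochizuki \cite{Moc11a} (see also \cite[\S7.3]{DK16}). The second is the Hukuhara--Turrittin theorem in several variables \cite{Maj84,Sab00,Moc11a} (see \cite{Hie09} and \cite[Chap.~12]{Sab13}).

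\begin{theorem}\label{th:good}
Let $dF=\Omega F$ be an integrable meromorphic system of rank $r$ with poles on $Z$. Up to shrinking $X$ and enlarging $Z$, there is a modification $e$ and, at each point of $e^{-1}(0)$, a ramified chart with the following data: a finite set $\Phi\subset\cO_Y(*D)$, a decomposition $\CC^r=\bigoplus_{\varphi\in\Phi}V_\varphi$, and commuting matrices $\Theta_1,\dots,\Theta_k$ which preserve it and whose eigenvalues have real part in $[0,1)$. They satisfy:
\begin{enumerate}
\item for $\varphi\neq\psi$ in $\Phi$, $\varphi-\psi$ is the product of a unit by $y^{-m}$, for some $m=m(\varphi,\psi)\in\NN^k\moins\{0\}$;
\item if $\Lambda=\bigoplus\varphi\,\mathrm{Id}_{V_\varphi}$ and $W=e^\Lambda y^\Theta$, with $y^\Theta=\prod y_j^{\Theta_j}$, then for each $\theta\in T$ there is $A\in\mathrm{GL}_r(\cA(*D)_\theta)$ such that $AW$ is a fundamental matrix of the pulled-back system.\qed
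\end{enumerate}
\end{theorem}

We apply this to the system of Proposition~\ref{prop:rank} and we fix such a chart. We set $v=\pi^*u$ and still write $H,\Omega$ for the pulled-back matrices. A matrix $A$ as in (2) will be called a \emph{lift}. A \emph{$j$-circle} is a circle in $T$ on which only $\theta_j$ varies.

Set $m(\varphi,\varphi)=0$. For $\varphi\neq\psi$, write $\varphi-\psi=y^{-m}(\lambda+\cdots)$ and say that $\varphi<_\theta\psi$ if $\reel(\lambda e^{-im\cdot\theta})<0$. Then $\reel(\varphi-\psi)\leq-c|y^{-m}|$ near $\theta$. Otherwise $e^{\varphi-\psi}$ does not have moderate growth near $\theta$. If $\varphi<_\theta\eta<_\theta\psi$, adding real parts shows that
\begin{equation}\label{eq:chain}
\varphi<_\theta\psi\quad\text{and}\quad m_j(\varphi,\psi)=\max\bigl(m_j(\varphi,\eta),m_j(\eta,\psi)\bigr)\ \text{for all }j .
\end{equation}

Let $\cG'$ be the sheaf on $T$ of matrices $S=W\gamma W^{-1}$, where $\gamma$ is constant and invertible and its block $\gamma_{\varphi\psi}:V_\psi\to V_\varphi$ vanishes unless $\varphi=\psi$ or $\varphi<_\theta\psi$. For $\kappa\in\NN^*\cup\{\infty\}$, let $\tau_j^\kappa$ be the truncation which replaces by $0$ the blocks with $m_j(\varphi,\psi)\geq\kappa$. By \eqref{eq:chain}, $\cG'$ is a sheaf of groups, and the $\tau_j^\kappa$ are commuting idempotent endomorphisms of it. They preserve the subgroup
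\[
\cG=\{S\in\cG'\mid\tau_j^1S\text{ commutes with }\Theta_j\text{ for all }j\}.
\]

\begin{lemma}\label{lem:G}\leavevmode
\begin{enumerate}
\item The lifts form a torsor under $\cG$, acting on the right.
\item For $S\in\cG$ and $\kappa<\infty$, we have $S-\tau_j^\kappa S=O(e^{-c/|y_j|^\kappa})$, uniformly in the other variables.
\item For $S\in\cG_\theta$, the matrix $\tau_j^1S$ is holomorphic at $y_j=0$ and extends as a section of $\cG$ on the $j$-circle through $\theta$. Any section $S$ of $\cG'$ on a $j$-circle satisfies $S=\tau_j^1S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of $S$ are $e^{\varphi-\psi}y^\Theta\gamma_{\varphi\psi}y^{-\Theta}$. If $S\in\cG$, the factors $y_i^{\pm\Theta_i}$ with $m_i=0$ cancel. So an off-diagonal block is $O(\exp(-c|y^{-m}|))$, together with all its derivatives. This gives (2), the first part of (3), and the inclusion $\cG\subset\mathrm{GL}_r(\cA)$.

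If $A,A'$ are lifts, then $A^{-1}A'=W\gamma W^{-1}$ has moderate growth, so it belongs to $\cG'$. When $m_j(\varphi,\psi)=0$, the function $y_j^{\Theta_j}\gamma_{\varphi\psi}y_j^{-\Theta_j}$ has an expansion in $\CC(\!(y_j)\!)$. Since $\mathrm{ad}\,\Theta_j$ has no nonzero integer eigenvalue, $\gamma_{\varphi\psi}$ commutes with $\Theta_j$. This proves (1).

Lastly, a nonzero block stays nonzero under analytic continuation, whereas $\varphi<_\theta\psi$ fails somewhere on each $j$-circle if $m_j>0$.
\end{proof}

\begin{definition}\label{def:level}
The \emph{Stokes level} $\kappa_j$ is the largest $\kappa\in\NN^*\cup\{\infty\}$ such that every $j$-circle can be covered by the domains of lifts $A_\nu$ satisfying $\tau_j^\kappa(A_\nu^{-1}A_\mu)=1$ on the overlaps.
\end{definition}

This condition always holds for $\kappa=1$. Indeed, take lifts $A_0,\dots,A_d=A_0$ on consecutive arcs, and set $S_\nu=A_\nu^{-1}A_{\nu+1}$ and $P_\nu=\tau_j^1S_0\cdots\tau_j^1S_{\nu-1}$. The expansions in $y_j$ satisfy $\wh A_\nu=\wh A_0P_\nu$. So $P_d=1$, and the lifts $A_\nu P_\nu^{-1}$ are suitable. It follows that $\kappa_j$ is either $\infty$ or one of the positive integers $m_j(\varphi,\psi)$.

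Let $\Pi_{\varphi,\beta}$ be the projector onto the joint generalized eigenspace of $\Theta$ in $V_\varphi$ for the eigenvalue $\beta\in\CC^k$. Let $\rN_j$ be the nilpotent part of $\Theta_j$, and set
\[
\Sigma(v)=\{(\varphi,\beta,\ell)\mid\rN^\ell\,\Pi_{\varphi,\beta}\neq0\}.
\]
We call $\sigma=(\varphi,\beta,\ell)$ \emph{normalized} if $0\leq\reel\beta_j<1$ for all $j$ and $\varphi$ lies in a fixed set of representatives of $\cO_{Y,0}(*D)/\cO_{Y,0}$ containing $\Phi$. Any expansion $(*)$ can be rewritten with normalized indices and coefficients in the ring $\cR=C^\infty_{Y,0}[|y_1\cdots y_k|^{-2}]$. This does not affect the Gevrey class of the numerators. An element of $\cR$ is \emph{flat} if its Taylor series at $0$ vanishes.

The existence part of the theorem will be proved in the following form: for some integer $N$,
\begin{equation}\label{eq:precise}
H=\sum_{\sigma\in\Sigma(v)}F_\sigma E_\sigma,\qquad |y_1\cdots y_k|^{2N}F_\sigma\in G^{(1+1/\kappa_j)_j},\qquad F_\sigma\text{ not flat}.
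\end{equation}

\begin{corollary}\label{cor:index}
In $(*)$ one can take $\Sigma=\Sigma(v)$, up to translating the exponents $\beta$ by an element of $\ZZ^k$. In any normalized expansion of $v$, the Taylor series of the coefficients depend only on $v$. Moreover, $(\varphi,\beta,\ell)$ belongs to $\Sigma(v)$ if and only if some coefficient $f_{\varphi,\beta,\ell'}$ with $\ell'\geq\ell$ is not flat.
\end{corollary}

\begin{lemma}\label{lem:unique}
If a finite sum $\sum f_\sigma E_\sigma$, with normalized indices and $f_\sigma\in\cR$, vanishes, then every $f_\sigma$ is flat.
\end{lemma}

\begin{proof}
Enlarge the finite set of indices so that it is stable under lowering $\ell$, and order it totally, compatibly with $|\ell|$. Let $K$ be the fraction field of $\CC[\![y,\ov y]\!]$. On the $K$-vector space with basis the symbols $E_\sigma$, let $\partial$ act by
\[
\partial E_{\varphi,\beta,\ell}=\omega_{\varphi,\beta}E_{\varphi,\beta,\ell}-\sum_j\ell_jE_{\varphi,\beta,\ell-\one_j}\frac{dy_j}{y_j},\qquad\omega_{\varphi,\beta}=d\varphi+\sum_j\beta_j\frac{dy_j}{y_j},
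\]
where $\one_j$ is the $j$th unit vector. The $K$-span $J$ of the Taylor series of all relations is stable under the $\partial_{y_j}$.

Suppose $J\neq0$. Take $w=\sum g_\sigma E_\sigma$ in $J$ with the smallest possible leading index $(\varphi,\beta,\ell)$ and with leading coefficient $1$. By minimality, $\partial w=\omega_{\varphi,\beta}w$. We expand the elements $g\in K^*$ as Laurent series in $y_j$. Then $y_j\partial_{y_j}g$ has no constant term, while $y_j\partial_{y_j}g/g$ has no pole and its constant term is an integer.

If $\ell_j>0$, the coefficient $g$ of $E_{\varphi,\beta,\ell-\one_j}$ satisfies $y_j\partial_{y_j}g=\ell_j$, which is impossible. So $\ell=0$, and $w$ contains no logarithm. A nonzero coefficient $g$ of $E_{\psi,\beta',0}$ then satisfies $\partial g/g=\omega_{\varphi,\beta}-\omega_{\psi,\beta'}$. Hence $\varphi-\psi$ has no pole and $\beta-\beta'\in\ZZ^k$. Therefore $w=E_{\varphi,\beta,0}$.

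Clearing denominators and using Borel's lemma, we get a relation with $C^\infty$ coefficients of which exactly one, say $f$, is not flat. But this relation shows that $f(ty)$ decreases rapidly as $t\to0^+$, for each $y\notin D$. So $f$ is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of the corollary]
We assume \eqref{eq:precise}. Its $(1,1)$ entry gives the first assertion. The lemma gives the second one, and the ``if'' part of the third, because $\Sigma(v)$ is stable under lowering $\ell$. The entries of $H$ are obtained from $v$ by applying holomorphic and anti-holomorphic differential operators with poles on $D$. Such operators preserve $(\varphi,\beta)$ and do not raise $\ell$. So if $f_{\varphi,\beta,\ell'}$ is flat for all $\ell'\geq\ell$, then $H$ has an expansion whose coefficient of index $(\varphi,\beta,\ell)$ is flat. By the lemma and \eqref{eq:precise}, this index is not in $\Sigma(v)$.
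\end{proof}

\begin{proof}[Proof of the theorem: existence]
For $\nu\in\ZZ/d\ZZ$, let $I_\nu$ be the open arc of centre $2\pi\nu/d$ and length $3\pi/d$. For $a\in(\ZZ/d\ZZ)^k$, set $I_a=\prod I_{a_j}$. We take $d\geq4$ so large that a lift $A_a$ exists on each $I_a$, and we set $S_{a,j}=A_a^{-1}A_{a+\one_j}$.

\begin{lemma}\label{lem:adapted}
The lifts can be chosen so that $\tau_j^{\kappa_j}S_{a,j}=1$ for all $a$ and $j$.
\end{lemma}

\begin{proof}
Write $\tau_i=\tau_i^{\kappa_i}$, and assume that $\tau_iS_{a,i}=1$ for all $a$ and all $i<j$. Write $a=(\nu,a')$ with $\nu=a_j$. We claim that there are sections $R_a$ of $\cG$ on $I_a$ such that
\begin{equation}\label{eq:R}
\tau_jR_a=R_a,\qquad R_a=\tau_j(S_{a,j})R_{a+\one_j},\qquad\tau_j^1R_{(0,a')}=1 .
\end{equation}
Fix $a'$ and a $j$-circle lying over a point of $I_{a'}$. By compactness, finitely many lifts $A'_\mu$ as in Definition~\ref{def:level} serve for all nearby $j$-circles. The matrices $R_a=\tau_j(A_a^{-1}A'_\mu)$ do not depend on $\mu$ and satisfy the first two conditions. To get the third one, we multiply them on the right by the inverse of $\tau_j^1R_{(0,a')}$, which extends to the whole circle by Lemma~\ref{lem:G}(3). Two solutions of \eqref{eq:R} on a $j$-circle differ by a section of $\cG$ on this circle whose truncation $\tau_j^1$ is $1$. They are equal, again by Lemma~\ref{lem:G}(3). So the local solutions glue, and the claim is proved.

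Replace $A_a$ by $A_aR_a$. The new transition matrices are $R_a^{-1}S_{a,i}R_{a+\one_i}$, and the condition holds for $i=j$. Let $i<j$. Applying $\tau_i$ to $S_{a,j}S_{a+\one_j,i}=S_{a,i}S_{a+\one_i,j}$ gives $\tau_iS_{a,j}=\tau_iS_{a+\one_i,j}$. By \eqref{eq:R}, the matrices $(\tau_iR_a)^{-1}\tau_iR_{a+\one_i}$ therefore glue, as $\nu$ varies, into a section of $\cG$ on each $j$-circle over $I_{a'}\cap I_{a'+\one_i}$. Its truncation $\tau_j^1$ is $1$, so it is equal to $1$. Thus the condition still holds for $i$, and we conclude by induction on $j$.
\end{proof}

We fix such lifts. We shrink the arcs slightly, and we let $U_a$ be the multisector of small radius over $I_a$. The estimates on $A_a^{\pm1}$ and those of Lemma~\ref{lem:G}(2) are then uniform. A family $(g_a)$ of bounded holomorphic functions on the $U_a$ will be called \emph{admissible} if, for all $a$ and $j$,
\[
|g_a-g_{a+\one_j}|\leq Ce^{-c/|y_j|^{\kappa_j}}\quad\text{on }U_a\cap U_{a+\one_j}.
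\]
When $\kappa_j=\infty$, this means that $g_a=g_{a+\one_j}$.

\begin{lemma}\label{lem:glue}
Set $s_j=1+1/\kappa_j$ and fix $c>0$. Near the origin, there is a partition of unity $(\chi_a)$ on $Y\moins D$, subordinate to $(U_a)$, with the following property. For any families $(g_a)$ and $(g'_a)$ which are admissible with the constant $c$, the function $F=\sum_a\chi_ag_a\ov{g'_a}$ extends as a function of class $G^s$.
\end{lemma}

\begin{proof}
We first treat one variable $z$, with $\kappa<\infty$ and $s=1+1/\kappa$. The estimates will depend on the families only through their bounds. We use the inequality $t^{-p}e^{-c/t^\kappa}\leq C^pp!^{1/\kappa}$. Let $U''_\nu\subset U'_\nu\subset U_\nu$ be successively slightly smaller sectors, which still cover a punctured disc.

By Cauchy's formula, for $z\in U'_\nu$, the value $g_\nu(z)$ is a sum of integrals over arcs of a fixed circle and of integrals
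\[
\pm\frac1{2\pi i}\int\frac{(g_\mu-g_{\mu+1})(\zeta)}{\zeta-z}\,d\zeta
\]
along radii of $U_\mu\cap U_{\mu+1}$. These radii can be chosen so that $|\zeta-z|\geq\eta|\zeta|$ for a fixed $\eta>0$. Differentiating, we get $|g_\nu^{(p)}|\leq C^{p+1}p!^s$ on $U'_\nu$. This is the argument of Ramis and Sibuya. We also apply Cauchy's inequalities to $g_\nu-g_{\nu+1}$ on discs of radius $\eta|z|$, with $\eta$ small. For $F_\nu=g_\nu\ov{g'_\nu}$ and $c_1=c/4$, we obtain
\begin{equation}\label{eq:est}
|\nabla^pF_\nu|\leq C^{p+1}p!^s,\qquad|\nabla^p(F_\nu-F_{\nu+1})|\leq C^{p+1}p!^se^{-c_1/|z|^\kappa}
\end{equation}
on $U'_\nu$ and on $U'_\nu\cap U'_{\nu+1}$ respectively. Here $\nabla^p$ denotes any real partial derivative of order $p$.

Next we construct a partition of unity $(\chi_\nu)$, subordinate to $(U'_\nu)$, such that
\begin{equation}\label{eq:chi}
|\nabla^p\chi_\nu|\leq C^{p+1}p!^se^{c_1/|z|^\kappa}.
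\end{equation}
We use iterated convolutions, as in \cite[Chap.~1]{Hor83} (compare \cite{Bru80}). Let $\omega\geq0$ be of class $G^s$, supported in the unit disc and of integral $1$. For $i\in\NN$, set $\delta=\eta2^{-i}$ and $N=\lceil\varepsilon2^{i\kappa}\rceil$, with $\eta,\varepsilon$ small. Let $\omega_i$ be the $N$-fold convolution power of $\omega$ rescaled to have radius $\delta/N$ and integral $1$. We distribute $p$ derivatives evenly among the $N$ factors. Since $N/\delta\leq CN^s$, this gives
\[
\|\nabla^p\omega_i\|_{L^1}\leq(CN/\delta)^p(1+p/N)^{sp}\leq C^p(N+p)^{sp}\leq C^pp!^se^{sN}.
\]
Let $\psi_{\nu,i}$ be the convolution of $\omega_i$ with the characteristic function of the $\delta$-neighbourhood of $U''_\nu\cap\{2^{-i-1}\leq|z|\leq2^{-i}\}$. Set
\[
\psi_\nu=1-\prod_i(1-\psi_{\nu,i}),\qquad\chi_\nu=\psi_\nu\prod_{0\leq\mu<\nu}(1-\psi_\mu)\qquad(0\leq\nu<d).
\]
Near a point $z$, only a bounded number of the $\psi_{\mu,i}$ are nonzero, and for them $N\leq1+\varepsilon(4/|z|)^\kappa$. So \eqref{eq:chi} holds if $\varepsilon$ is small enough.

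On $U'_\nu$ we have $F=F_\nu+\sum_{\mu=\nu\pm1}\chi_\mu(F_\mu-F_\nu)$. By \eqref{eq:est}, \eqref{eq:chi} and the Leibniz rule, $|\nabla^pF|\leq C^{p+1}p!^s$ on a punctured disc. Hence $F$ extends to the disc with the same bounds.

In several variables, let $J$ be the set of $j\leq k$ with $\kappa_j<\infty$. We take for $\chi_a$ the product of the functions just constructed for $j\in J$, and of arbitrary angular partitions of unity for the other $j\leq k$. Write $y=(y_J,y'')$. The $g_a,g'_a$ glue and extend holomorphically in $y''$. So $F$ is the restriction to $w=\ov{y''}$ of a bounded function of $(y_J,y'',w)$ which is holomorphic in $(y'',w)$. For each $j\in J$, the one-variable case bounds its derivatives of order $p$ in $y_j$ by $C^{p+1}p!^{s_j}$, uniformly in all the other variables.

Multiply this function by a product of cut-off functions of class $G^{s_j}$ in $y_j$, for $j\in J$. Its Fourier transform in $y_J$ is then $O(\exp(-c|\xi_j|^{1/s_j}))$ for each $j\in J$. It is therefore $O(\exp(-c\sum_j|\xi_j|^{1/s_j}))$, with a smaller $c$. Fourier inversion gives the required bounds for mixed derivatives in $y_J$. Cauchy's inequalities in $(y'',w)$ give the remaining ones.
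\end{proof}

We can now prove \eqref{eq:precise}. Set $\ov y^{\,\Theta}=\exp(\sum\Theta_j\log\ov y_j)$, and consider the single-valued matrix
\begin{equation}\label{eq:Hel}
H^\el=We^{-\ov\Lambda}\ov y^{\,\Theta}=\sum_{\sigma\in\Sigma(v)}\frac{(-1)^{|\ell|}}{\ell!}\,\rN^\ell\,\Pi_{\varphi,\beta}\,E_\sigma .
\end{equation}
It has moderate growth, and so does its inverse. Define $B_a$ on $U_a$ by
\[
H=A_aH^\el\,\ov{B_a}.
\]
Since $\partial H=\Omega H$, the matrix $(A_aW)^{-1}H$ is anti-holomorphic, so $B_a$ is holomorphic. By Proposition~\ref{prop:rank}, $B_a^{\pm1}$ has moderate growth. On $U_a\cap U_{a+\one_j}$ we have
\[
A_{a+\one_j}=A_aS_{a,j},\qquad\ov{B_a}=(H^\el)^{-1}S_{a,j}H^\el\;\ov{B_{a+\one_j}} .
\]
If $S_{a,j}=W\gamma W^{-1}$, the blocks of $(H^\el)^{-1}S_{a,j}H^\el$ are $e^{\ov\varphi-\ov\psi}\,\ov y^{\,-\Theta}\gamma_{\varphi\psi}\,\ov y^{\,\Theta}$. They obey the estimate found for the blocks of $S_{a,j}$ in the proof of Lemma~\ref{lem:G}. By Lemma~\ref{lem:adapted}, the entries of $(y_1\cdots y_k)^NA_a$ and of $(y_1\cdots y_k)^NB_a$ thus form admissible families for $N$ large.

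We insert \eqref{eq:Hel} in $H=\sum_a\chi_aA_aH^\el\ov{B_a}$. This gives the expansion \eqref{eq:precise}, with
\[
F_\sigma=\frac{(-1)^{|\ell|}}{\ell!}\sum_a\chi_a\,A_a\,\rN^\ell\,\Pi_{\varphi,\beta}\,\ov{B_a},
\]
and Lemma~\ref{lem:glue} gives the regularity of $F_\sigma$. Along a ray whose direction is the centre of $I_a$, only the term of index $a$ is present. Since $A_a^{-1}$ and $B_a^{-1}$ have moderate growth, $F_\sigma$ does not decrease rapidly along this ray. So it is not flat.
\end{proof}

\section{Application to the Stokes phenomenon}\label{sec:stokes}
We now show that the regularity of the coefficients detects the Stokes levels. This completes the proof of Theorem~\ref{th:main}. We keep the notation of \S\ref{sec:exp}.

A Laurent series $\sum a_pz^p$ is \emph{of order $s$} if $|a_p|\leq C^{p+1}p!^{s-1}$ for $p\geq0$. We use two classical facts for $s>1$. A power series of order $s$ is the Taylor series of a function of class $G^s$ on a disc (Borel's theorem for Gevrey classes, see \cite{Bru80}). A flat function of class $G^s$ is $O(\exp(-c|z|^{-1/(s-1)}))$, by Taylor's formula.

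\begin{proposition}\label{prop:sharp}
If $v$ has an expansion $(*)$ with coefficients in $G^s$, then $s_j\geq1+1/\kappa_j$ for all $j\leq k$.
\end{proposition}

\begin{proof}
Suppose that $\kappa=\kappa_j$ is finite and that $s_j<1+1/\kappa$. Increasing $s_j$ if necessary, we may write $s_j=1+1/\kappa'$ with $\kappa<\kappa'<\kappa+1$. We will check the condition of Definition~\ref{def:level} for $\kappa+1$, which is a contradiction.

Fix a $j$-circle, lying over $\theta'\in I_{a'}$, and arcs $I'_\nu\Subset I_\nu$ which still cover the circle. Write $A_\nu,B_\nu,S_\nu$ for $A_{(\nu,a')},B_{(\nu,a')},S_{(\nu,a'),j}$. We give the variables other than $z=y_j$ a small value $y'$ with arguments $\theta'$, and we work on the resulting disc. The $A_\nu$ have a common asymptotic expansion $\wh A\in\mathrm{GL}_r(\CC(\!(z)\!))$. By the proof of Lemma~\ref{lem:glue}, the $B_\nu$ also have a common expansion. It is invertible, because $B_\nu^{-1}$ has moderate growth.

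\emph{The series $\wh A$ is of order $s_j$.} On the disc, split $\Lambda=\Lambda_-+\Lambda_+$ into its polar and holomorphic parts. Then
\[
H=\sum_\nu\chi_\nu\,A_\nu e^{\Lambda_+}\cdot e^{\Lambda_--\ov{\Lambda_-}}|z|^{2\Theta_j}\cdot\ov{B'_\nu},
\]
where $B'_\nu$ is the product of an invertible holomorphic matrix, independent of $\nu$, by $B_\nu$. Write the expansion of $B'_\nu$ as $\wh B'=\sum B'_qz^q$. Let $\Pi$ be the sum of the $\Pi_{\varphi,\beta}$ for which the polar part of $\varphi$ and the number $\beta_j$ take given values. In this one-variable expansion of $H$, the corresponding coefficient without logarithm has the Taylor series $\wh Ae^{\Lambda_+}\Pi\,\ov{\wh B'}$.

On the other hand, we can differentiate the given expansion of $v$ and restrict it to the disc. This yields an expansion of $H$ with coefficients in $G^{s_j}[|z|^{-2}]$. By Lemma~\ref{lem:unique} in dimension one, the two normalized expansions have the same Taylor series. Taking the coefficient of $\ov z^{\,q}$, we see that $\wh Ae^{\Lambda_+}\Pi\,\ov{B'_q}$ is of order $s_j$ for every $q$. The columns of the $B'_q$ span $\CC^r$, since $\wh B'$ is invertible. So $\wh Ae^{\Lambda_+}\Pi$ is of order $s_j$. Summing over $\Pi$, we conclude that $\wh A$ is of order $s_j$.

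\emph{Trivialization on the disc.} Call \emph{negligible} a function which is $O(e^{-c/|z|^{\kappa'}})$ for some $c>0$, and set $\tau=\tau_j^{\kappa+1}$. Choose $\wt A$ with entries in $G^{s_j}[1/z]$ and Taylor series $\wh A$. Then $\Xi=d\wt A-\Omega\wt A+\wt A\,dW\,W^{-1}$ is flat, hence negligible. The matrices $M_\nu=A_\nu^{-1}\wt A$ satisfy $M_\nu=S_\nu M_{\nu+1}$, and $M_\nu-1$ decreases rapidly. Moreover,
\[
d(W^{-1}M_\nu W)=W^{-1}A_\nu^{-1}\,\Xi\,W .
\]
For the blocks kept by $\tau$, the pole of $\varphi-\psi$ has order at most $\kappa<\kappa'$. These blocks of the right-hand side are therefore negligible. Integrating, we find constant matrices $\gamma_\nu=\tau\gamma_\nu$ such that $\tau M_\nu-R_\nu$ is negligible, where $R_\nu=W\gamma_\nu W^{-1}$.

The relation $m_j(\varphi,\psi)\leq\kappa$ is an equivalence relation on $\Phi$. So $\tau(\tau(S_\nu)M_{\nu+1})=\tau(S_\nu)\tau(M_{\nu+1})$. Since $S_\nu-\tau S_\nu$ is negligible, so is $R_\nu-\tau(S_\nu)R_{\nu+1}$. The latter matrix has the form $W\gamma W^{-1}$ with $\gamma=\tau\gamma$, and such a matrix is negligible only if it is zero. Hence
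\begin{equation}\label{eq:triv}
R_\nu=\tau(S_\nu)R_{\nu+1}.
\end{equation}

\emph{Return to the $j$-circle.} We now regard $R_\nu=W\gamma_\nu W^{-1}$ as a function of all the variables. The identity \eqref{eq:triv} persists, because it amounts to an identity between constant matrices. On the disc, $R_\nu-1$ decreases rapidly. So if the block $(\varphi,\psi)$ of $\gamma_\nu-1$ is nonzero, then $m_j(\varphi,\psi)>0$, and the leading term in $z$ of $\varphi-\psi$ has real part $\leq0$ on $I_\nu$. If $y'$ has been chosen small enough, this implies $\varphi<_\theta\psi$ on $I'_\nu\times\{\theta'\}$. Thus $R_\nu$ is a section of $\cG'$ on this arc, and $\tau_j^1R_\nu=1$.

Let us check that $R_\nu$ belongs to $\cG$. For $i\leq k$, the matrix $\tau_i^1\tau S_\nu$ commutes with $\Theta_i$. Apply $\tau_i^1$ to \eqref{eq:triv} and set $R'_\nu=\tau_i^1R_\nu$. For every $t\in\CC$, the matrices $R_\nu^{\prime-1}e^{t\Theta_i}R'_\nu e^{-t\Theta_i}$ then glue into a section of $\cG'$ on the $j$-circle, whose truncation $\tau_j^1$ is $1$. By Lemma~\ref{lem:G}(3) this section is $1$, so $R'_\nu$ commutes with $\Theta_i$.

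Consequently the $A_\nu R_\nu$ are lifts. By \eqref{eq:triv}, their transition matrices satisfy $\tau(R_\nu^{-1}S_\nu R_{\nu+1})=1$, as was to be shown.
\end{proof}

\begin{corollary}\label{cor:analytic}
The following are equivalent:
\begin{enumerate}
\item $v$ has an expansion $(*)$ with real analytic coefficients;
\item $v$ has such an expansion with coefficients in $G^s$, for every $s\in(1,\infty)^k$;
\item the system $dF=\Omega F$ is meromorphically equivalent at $0$ to its elementary model, that is, it has a fundamental matrix $AW$ with $A\in\mathrm{GL}_r(\cO_{Y,0}(*D))$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem, each of (1) and (2) means that all the $\kappa_j$ are infinite. In that case the lifts of Lemma~\ref{lem:adapted} glue into a single-valued matrix which has moderate growth, as does its inverse. This gives (3). Conversely, the matrix $A$ of (3) is a lift on all of $T$.
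\end{proof}

\begin{example}
Let $w=1/x$ and $u=\reel\bigl(\mathrm{Ai}(w)\ov{\mathrm{Bi}(w)}\bigr)$. This function has rank two and is invariant under $w\mapsto e^{2\pi i/3}w$. By the classical asymptotics of the Airy functions, its derivatives have moderate growth for $|\arg w|\leq\pi/3$. So it is moderate and holonomic at $x=0$. In the chart $x=y^2$ we have $\Phi=\{\pm\frac23y^{-3}\}$. The Airy series diverges, so the Stokes level is finite, and hence equal to $3$. The coefficients of $(*)$ can thus be chosen in $G^{4/3}$, and in no smaller Gevrey class.
\end{example}

\end{document}
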